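\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\VFA}{\mathrm{VFA}}
\newcommand{\ACFA}{\mathrm{ACFA}}
\newcommand{\ACVF}{\mathrm{ACVF}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Aut}{\operatorname{Aut}}
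\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\code}[1]{\ulcorner #1\urcorner}

\title{Valued difference fields, simplicity and Lang--Weil estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the sets interpretable in an algebraically closed valued field with the
$q$-Frobenius, uniformly in $q$. In the limit theory, in every characteristic, such a set
is simple if and only if it is analysable in the residue field, and strong if and only if
it is analysable in the residue field and the value group. We deduce Lang--Weil estimates
for all interpretable families, and we classify the interpretable fields. We also show
that simple stably embedded sets are closed under unions exactly in characteristic $0$.
\end{abstract}

\maketitle

\section{Introduction}

Chatzidakis, van den Dries and Macintyre \cite{CDM} extended the Lang--Weil estimates from
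varieties to all first order formulas over finite fields. Hrushovski's twisted estimates
\cite{Hru} led to a similar theorem for algebraically closed fields with the automorphism
$x\mapsto x^q$, due to Ryten and Toma\v{s}i\'c \cite{RT}. The limit theories, pseudofinite
fields and $\ACFA$, are both supersimple.

To specialise difference equations one needs a valuation as well. Let $K_q$ be an
algebraically closed non-trivially valued field of characteristic $p$, together with
$\sigma(x)=x^q$, where $q$ is a power of $p$. Let $\VFA$ be the set of sentences which hold
in $K_q$ for all but finitely many prime powers $q$. This theory was determined by
Hrushovski and by Durhan \cite{Azg} in characteristic $0$, and by Dor and Hrushovski
\cite{DH} in general. Its residue field $k$ is a model of $\ACFA$ and its value group
$\Gamma$ is o-minimal.

Chernikov and Hils \cite{ChHi} proved that $\VFA$ is $\mathrm{NTP}_2$ in characteristic
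$0$. They asked whether it is strong, whether it eliminates $\exists^\infty$, and whether a
union of two stably embedded sets is stably embedded, at least for simple sets
\cite[Section 5.1]{ChHi}. These questions call for a description of the part of the theory
which is governed by $k$ and $\Gamma$. We give one, in all characteristics and all
imaginary sorts.

\begin{theorem*}[\ref{T:main}]
Let $X$ be interpretable in a model of $\VFA$.
\begin{enumerate}
\item The following are equivalent: $X$ is simple; $X$ is supersimple; every definable
function $X\to\Gamma$ has finite image; $X$ is analysable in $k$.
\item $X$ is strong if and only if it is analysable in $k$ and $\Gamma$.
\end{enumerate}
\end{theorem*}

The first part lets us count points.

\begin{theorem*}[\ref{T:LW}]
Let $(X_y)$ be a family of sets interpreted by fixed formulas in the language of valued
difference fields. There are a constant $C$ and finitely many pairs
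$(d,\mu)\in\N\times\Q_{>0}$ such that, for $q$ large, every finite non-empty $X_y$ in $K_q$
satisfies
\[ \bigl|\,|X_y|-\mu q^d\,\bigr|\le Cq^{d-1/2} \]
for one of these pairs. Finiteness of $X_y$, and the pair $(d,\mu)$, are definable in $y$
uniformly in $q$.
\end{theorem*}

For instance, this applies to systems of polynomial equations and valuative inequalities in
$x,x^q,\dots,x^{q^N}$, to their projections, and to sets of balls or lattices defined from
them. We obtain the following further results.
\begin{itemize}
\item For subsets of $K^n$ there is an exact formula $|X_y|=\sum q^dp^j|Z_{d,j}|$, where
the sets $Z_{d,j}$ are uniformly definable in the residue difference field
(Theorem~\ref{T:exact}).
\item The infinite interpretable fields are the valued field, the residue field and the
fixed fields (Theorem~\ref{T:fields}).
\item No completion of $\VFA$ is strong (Corollary~\ref{C:notstrong}), and $\exists^\infty$
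is eliminated in all imaginary sorts (Corollary~\ref{C:infty}).
\item In characteristic $0$, the union of two stably embedded sets is stably embedded as
soon as one of them is simple. In characteristic $p$ this fails, even when both are simple
(Theorem~\ref{T:union}).
\end{itemize}

The closest earlier work is the following. Hrushovski \cite{Hru} discovered that difference
varieties of finite total dimension are analysable in the residue field;
Lemma~\ref{L:scattered} is a form of his observation. Dor and Hrushovski
\cite[Introduction]{DH} announce, without proof, an estimate for definable sets of zeros of
a one-variable difference polynomial, with $p$ and the parameters fixed. They also announce
a formula for these counts as a sum of exponentials, which we do not prove. Part (1) of the
first theorem is the analogue of the description of stable sets in $\ACVF$ by Haskell,
Hrushovski and Macpherson \cite{HHM}. In characteristic $0$, the imaginaries of $\VFA$ are
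classified in \cite{HiRi}, and types orthogonal to $\Gamma$ are related to residual
domination and simplicity in \cite{CRV}.

We need no classification of imaginaries. As in Johnson's work on uniform finiteness
\cite{Joh}, we reduce to subsets of the line, one variable at a time. In $K_q$ a definable
subset of the line is a Boolean combination of balls. The number of balls grows with $q$,
but the relevant ones can be defined uniformly, and they have only boundedly many radii and
mutual distances. Either these balls are analysable, or they fill out a larger ball. In the
second case, expansions with digits in the fixed field contradict strength.

Section~\ref{S:prelim} lists the results we use. Section~\ref{S:balls} treats analysability
and definable sets of balls. The two theorems above are proved in Section~\ref{S:main}, and
Section~\ref{S:appl} contains the applications. Some open problems are collected in
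Section~\ref{S:open}.

\section{Preliminaries on the non-standard Frobenius}\label{S:prelim}

\subsection{The limit theory}\mbox{}

\noindent{\it Notation and conventions.}
We use the sorts $K$, $k$, $\Gamma$, with the maps $v$, $\res$ and $\sigma$, and no angular
component. The valuation ring is $\cO$. \emph{Definable} means definable with parameters,
possibly in an imaginary sort. Every sort is a definable image of a power of $K$. In $K_q$
the map $\sigma$ is a polynomial, so the definable sets are those of $\ACVF$, and the theory
of $K_q$ depends only on $q$.

Throughout, $M$ denotes a non-principal ultraproduct of a sequence of structures $K_q$ with
$q\to\infty$. It is $\aleph_1$-saturated. Every type of a finite tuple over $\emptyset$, in
any completion of $\VFA$, is realised in some such $M$. So it is enough to prove our results
for sets defined in $M$. ``In the factors'' means in almost all factors of $M$. A definable
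set is \emph{pseudofinite} if it is finite in the factors. We write $\M$ for a monster
model.

\begin{fact}[{\cite[Theorem 0.4 and Corollary 0.5]{DH}}]\label{F:DH}
In a model of $\VFA$, the residue field is a stably embedded pure model of $\ACFA$, and the
value group is a stably embedded pure ordered $\Q(\sigma)$-vector space. The completions of
characteristic $0$ are determined by the isomorphism type of $(\Q^{alg},\sigma)$.
\end{fact}

\begin{fact}[\cite{ChHr}]\label{F:ACFA}
The completions of $\ACFA$ are supersimple and eliminate imaginaries, and $\Fix(\sigma)$ is
stably embedded.
\end{fact}

\begin{remark}\label{R:basic}
We use the following consequences freely.
\begin{enumerate}
\item A pseudofinite subset of $\Gamma$ contains no interval, so it is finite. In a
definable family of finite subsets of $\Gamma$ the sizes are bounded.
\item Let $P$ be $k$ or $\Gamma$, and let $(S_y)$ be a definable family of subsets of $P^m$.
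There is a definable map $y\mapsto\code{S_y}$ into a power of $P$ such that
$\code{S_y}=\code{S_{y'}}$ if and only if $S_y=S_{y'}$. For $P=\Gamma$ one can also choose
an element of each non-empty $S_y$ definably.
\item By compactness, for each $\emptyset$-definable family of subsets of $k^m$ there is one
formula $\psi(x,w)$ in the language of difference rings whose instances define all members
of the family, in all $K_q$ with $q$ large.
\end{enumerate}
\end{remark}

\begin{definition}
A $\emptyset$-definable family $(X_y)$ \emph{satisfies Lang--Weil estimates} if there are
$C$, a finite set $\Delta\subseteq\N\times\Q_{>0}$, and formulas $\theta_\infty(y)$ and
$\theta_{d,\mu}(y)$ for $(d,\mu)\in\Delta$, with the following properties in all $K_q$ with
$q$ large. The formulas partition $\{y:X_y\neq\emptyset\}$; the formula $\theta_\infty(y)$
holds if and only if $X_y$ is infinite; and $\theta_{d,\mu}(y)$ implies
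$\bigl||X_y|-\mu q^d\bigr|\le Cq^{d-1/2}$.
\end{definition}

\begin{fact}[{\cite[Theorem 1.1]{RT}}]\label{F:RT}
Every family of subsets of $k^m$ defined by a formula in the language of difference rings
satisfies Lang--Weil estimates.
\end{fact}

\subsection{Simple and strong sets}
A definable set $X$ is \emph{supersimple} if there are no formulas $\varphi_n(x,y_n)$,
integers $l_n$ and parameters $(b_\eta)_{\eta\in\omega^{<\omega}}$ in $\M$ such that
\begin{itemize}
\item $\{\varphi_n(x,b_{\eta^\frown j})\}_{j\in\omega}$ is $l_n$-inconsistent for all
$\eta\in\omega^n$;
\item $\{x\in X\}\cup\{\varphi_n(x,b_{\eta|n+1})\}_{n\in\omega}$ is consistent for all
$\eta\in\omega^\omega$.
\end{itemize}
It is \emph{simple} if there is no such tree with $\varphi_n$ and $l_n$ independent of $n$.
It is \emph{strong} if there is no such tree with $b_{\eta^\frown j}$ depending only on $j$
and the length of $\eta$; a tree of this kind is an \emph{inp-pattern of depth $\omega$}.

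Let $X$ be defined over $A$. As usual, $X$ is supersimple if and only if for all $a\in X$
and $B\supseteq A$ there is a finite $B_0\subseteq B$ such that $\tp(a/B)$ does not divide
over $AB_0$. By stable embeddedness, $k^m$ is supersimple, and $k^m$ and $\Gamma^m$ are
strong.

\begin{fact}[{\cite[Lemma 2.2 and Theorem 2.5]{Che}}]\label{F:burden}
If an $A$-definable set $X$ is not strong, there is an inp-pattern of depth $\omega$ in
$\tp(a/A)$ for some $a\in X$. If there is one in $\tp(ca/A)$, then there is one in
$\tp(c/A)$ or in $\tp(a/Ac)$.
\end{fact}

\section{Analysability and sets of balls}\label{S:balls}

\subsection{Analysability}
Let $\cP$ be $\{k\}$ or $\{k,\Gamma\}$. The following is a version of co-analysability in
the sense of \cite{HeHM}.

\begin{definition}
A \emph{$\cP$-scheme} is a finite sequence $f_1(x;z_1),\dots,f_r(x;z_r)$ of
$\emptyset$-definable families of functions, each with values in a power of a sort from
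$\cP$. The empty scheme \emph{analyses} $X$ if $|X|\le1$. The scheme $(f_1,\dots,f_r)$
analyses $X$ if, for some $z$, every fibre of $f_1(\cdot\,;z)$ on $X$ is analysed by
$(f_2,\dots,f_r)$. We say that $X$ is \emph{$\cP$-analysable} if some $\cP$-scheme analyses
it.
\end{definition}

For a fixed scheme, this is a first order condition on the parameters of $X$. It is
preserved on passing to a subset of $X$, and on inserting further functions into the scheme.
Finite sets are analysable.

\begin{lemma}\label{L:closure}
Let $g:X\to Y$ be a definable surjection in $M$.
\begin{enumerate}
\item If $Y$ and all fibres of $g$ are $\cP$-analysable, so is $X$.
\item If $X$ is $\cP$-analysable, so is $Y$.
\end{enumerate}
Hence the union of a definable family of $\cP$-analysable sets, indexed by a
$\cP$-analysable set, is $\cP$-analysable.
\end{lemma}

\begin{proof}
(1) By saturation, finitely many schemes suffice for the fibres, and their concatenation
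analyses every fibre. Precede it by a scheme for $Y$ composed with $g$.

(2) We use induction on the length of a scheme for $X$. Let $f$ be its first function, with
suitable parameters, and put $f'(y)=\code{f(g^{-1}(y))}$. If $c\in f(g^{-1}(y))$, the fibre
of $f'$ through $y$ is contained in $g(f^{-1}(c))$, which is analysable by induction. Now
apply (1) to $f'$.
\end{proof}

\subsection{The boundary of a subset of the line}
Balls may be open or closed. We count points as closed balls of radius $+\infty$, and $K$ as
an open ball of radius $-\infty$. Put $B(c,r)=\{x:v(x-c)\ge r\}$. The \emph{distance}
between disjoint balls $b,b'$ is the common value of $v(x-x')$ for $x\in b$, $x'\in b'$.

In $\ACVF$, a subset of $K$ definable over an algebraically closed subfield $K_0$ is a finite
Boolean combination of balls with centres in $K_0$, by quantifier elimination (see
\cite{HHM}). A definable $D\subseteq K$ is \emph{generic in} the ball $b$ in the following
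cases:
\begin{itemize}
\item $b$ is a point of $D$;
\item $b$ is closed with radius in $\Gamma$, and $D$ contains all but finitely many maximal
open subballs of $b$;
\item $b$ is open, and $b\setminus b'\subseteq D$ for some ball $b'\subsetneq b$.
\end{itemize}
The sets generic in $b$ form an ultrafilter of definable sets, and a ball $b'$ is generic in
$b$ if and only if $b\subseteq b'$.

A definable subset $S$ of the residue field of $K_q$ is cofinite if and only if $S+S=k$. So
genericity is expressed by a formula which does not depend on $q$, and we use this formula to
define genericity in $M$. Let $\partial D$ be the set of maximal balls in which $D$ is
generic. It is definable uniformly in $D$, and its members are pairwise disjoint.

\begin{lemma}\label{L:boundary}
If $D\subseteq K$ is definable and non-empty, then $\partial D$ is non-empty and
pseudofinite.
\end{lemma}

\begin{proof}
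Work in a factor. Write $D$ as a Boolean combination of a finite set $\mathcal F$ of balls,
with $K\in\mathcal F$. For a ball $b$, let $b^+$ be the smallest member of $\mathcal F$
containing it. The same members of $\mathcal F$ are generic in $b$ and in $b^+$. So $D$ is
generic in $b$ if and only if it is generic in $b^+$. It follows that $\partial D$ consists
of the maximal members of $\mathcal F$ in which $D$ is generic. There is at least one, as $D$
is generic in each of its points.
\end{proof}

\subsection{A dichotomy for sets of balls}
Call a definable set $\cS$ of balls \emph{somewhere dense} if there are $\rho<r$ in $\Gamma$
and a closed ball $B$ of radius $\rho$ such that every closed ball of radius $r$ in $B$
contains a member of $\cS$.

\begin{lemma}\label{L:scattered}
A pseudofinite set of closed balls of the same radius $r\le+\infty$ is $k$-analysable.
\end{lemma}

\begin{proof}
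The set of distances between its members is pseudofinite, hence finite. We use induction on
its size. Suppose there are at least two balls. Let $v(\pi)$ be the least distance, so that
$v(\pi)<r$, and let $c$ lie in one of the balls. Then $b\mapsto\res((b-c)/\pi)$ is well
defined, and the distance $v(\pi)$ does not occur within any fibre. Apply
Lemma~\ref{L:closure}.
\end{proof}

\begin{lemma}\label{L:thin}
If $\cS$ is not somewhere dense, it is $\{k,\Gamma\}$-analysable. If moreover its members
have only finitely many radii, it is $k$-analysable.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:closure}, it suffices to show that the members of any given radius $r$ form a
$k$-analysable set. This is trivial for $r=-\infty$. In a factor, an infinite definable subset
of $K$ contains a ball of finite radius. So the points belonging to $\cS$ form a pseudofinite
set, and Lemma~\ref{L:scattered} deals with $r=+\infty$.

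Let $r\in\Gamma$, and let $\mathcal T$ be the set of closed balls of radius $r$ which contain
a member of $\cS$. We claim that $\mathcal T$ is pseudofinite. Suppose it is infinite in a
factor, and write $W=\bigcup\mathcal T$ as a Boolean combination of a finite set $\mathcal F$
of balls. Some $B(c,r)\in\mathcal T$ contains no member of $\mathcal F$. Each member of
$\mathcal F$ then either misses $B(c,r)$ or contains it strictly. For $\rho<r$ close enough to
$r$, each member therefore misses or contains $B(c,\rho)$. Thus $B(c,\rho)\subseteq W$. By
\L o\'s's theorem this cannot happen in almost all factors, which proves the claim.

So $\mathcal T$ is $k$-analysable. A member of $\cS$ of radius $r$ is either a ball of
$\mathcal T$ or a maximal open subball of one. The maximal open subballs of a closed ball are
in definable bijection with $k$, and Lemma~\ref{L:closure} applies.
\end{proof}

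\begin{lemma}\label{L:dense}
Let $(D_e)_{e\in X}$ be a definable family of non-empty subsets of $K$, and put
$\cS=\bigcup_{e\in X}\partial D_e$.
\begin{enumerate}
\item If all definable functions $X\to\Gamma$ have finite image, then $\cS$ has finitely many
radii and is not somewhere dense.
\item If $X$ is strong, then $\cS$ is not somewhere dense.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $h$ be a definable partial function from $\cS$ to $\Gamma$. The sets
$h(\partial D_e)$ are finite of bounded size, by Lemma~\ref{L:boundary} and
Remark~\ref{R:basic}. Their $j$th elements are definable functions of $e$, so $h(\cS)$ is
finite. This applies to the radius, and to the distance from a fixed point $c$. If $B$, $\rho$
and $r$ witnessed density and $c\in B$, every element of $(\rho,r)$ would be such a distance.

(2) Suppose that $B$, $\rho$ and $r$ witness density. Let $\Delta_e$ be the set of distances
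between distinct members of $\partial D_e$. There is $N$ with $|\Delta_e|\le N$ for all $e$.
Choose $\rho<\rho_0<\dots<\rho_{N+1}<r$, and for $0\le j\le N$ put
\begin{align*}
X_j&=\{e\in X:\Delta_e\cap[\rho_j,\rho_{j+1})=\emptyset\},\\
W_j&=\{t\in B: B(t,r)\text{ contains a member of $\partial D_e$ for some }e\in X_j\}.
\end{align*}
The $X_j$ cover $X$, so the $W_j$ cover $B$. Hence some $W_j$ is generic in $B$. It contains a
maximal open subball of $B$, and so it contains a ball $B(c,\rho_j)$.

Choose $\alpha,\varepsilon\in K$ with $v(\alpha)=\rho_j$ and
$v(\sigma(\varepsilon))=\rho_{j+1}-\rho_j$. Then
$v(\alpha\varepsilon^n)\in[\rho_j,\rho_{j+1})$ for all $n\in\N$. The field
$\Fix(\sigma)\subseteq K$ is infinite and trivially valued. For $a\in\Fix(\sigma)$, let
$E_{n,a}$ be the set of $t\in K$ for which there are $a_0,\dots,a_{n-1}\in\Fix(\sigma)$ with
\[
v\bigl(t-c-\alpha(a_0+a_1\varepsilon+\dots+a_{n-1}\varepsilon^{n-1}+a\varepsilon^n)\bigr)
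>v(\alpha\varepsilon^n).
\]
Let $\varphi_n(e,a)$ say that $e\in X_j$ and that $E_{n,a}$ contains a member of
$\partial D_e$.

If $a\ne a'$, $t\in E_{n,a}$ and $t'\in E_{n,a'}$, then $v(t-t')=v(\alpha\varepsilon^l)$,
where $l\le n$ is the first place at which the digits differ. By the definition of $X_j$, the
formulas $\varphi_n(e,a)$ and $\varphi_n(e,a')$ are therefore inconsistent. On the other hand,
given $a_0,\dots,a_m$, the point $t=c+\alpha\sum_{n\le m}a_n\varepsilon^n$ lies in $W_j$, and
$B(t,r)\subseteq\bigcap_{n\le m}E_{n,a_n}$. So $\bigwedge_{n\le m}\varphi_n(e,a_n)$ is
consistent. This is an inp-pattern of depth $\omega$ in $X$.
\end{proof}

\begin{corollary}\label{C:notstrong}
The sets $K$ and $K/\cO$ are not strong. In particular no completion of $\VFA$ is strong, with
or without an angular component.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{L:dense}(2) to the family of points, and to the family of cosets of $\cO$.
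\end{proof}

\section{Simplicity, strength and counting}\label{S:main}

\subsection{Simple sets and strong sets}

\begin{theorem}\label{T:main}
Let $X$ be interpretable in a model of $\VFA$.
\begin{enumerate}
\item The following are equivalent:
\begin{enumerate}
\item $X$ is $k$-analysable;
\item $X$ is supersimple;
\item $X$ is simple;
\item every definable function $X\to\Gamma$ has finite image.
\end{enumerate}
\item $X$ is strong if and only if it is $\{k,\Gamma\}$-analysable.
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with the implications starting from analysability. Work in $\M$, by induction on the
length of a scheme. Let $f$ be its first function, and let $X$ and $f$ be defined over $A$.
Take $a\in X$ and put $c=f(a)$. In case (2), neither $\tp(c/A)$ nor $\tp(a/Ac)$ has an
inp-pattern of depth $\omega$, so $X$ is strong by Fact~\ref{F:burden}. In case (1), let
$B\supseteq A$. There is a finite $B_0\subseteq B$ such that $\tp(c/B)$ does not divide over
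$AB_0$ and $\tp(a/Bc)$ does not divide over $AB_0c$. By left transitivity, $\tp(ca/B)$ does
not divide over $AB_0$. So (a) implies (b).

Clearly (b) implies (c). If the image of $h:X\to\Gamma$ contains an interval, the formula
$y<h(x)<y'$ shows that $X$ is not simple. So (c) implies (d).

We prove the two remaining implications together, in $M$. Assume either that $\cP=\{k\}$ and
$X$ satisfies (d), or that $\cP=\{k,\Gamma\}$ and $X$ is strong. Both hypotheses pass to
definable subsets. Choose a definable map $g$ with $X\subseteq g(K^n)$. We show that $X$ is
$\cP$-analysable by induction on $n$, the case $n=0$ being trivial.

For $t\in K$, $e\in X$ and a ball $b$, put
\begin{gather*}
X_t=X\cap g(\{t\}\times K^{n-1}),\qquad D_e=\{t\in K:e\in X_t\},\\
X_b=\{e\in X:D_e\text{ is generic in }b\}.
\end{gather*}
Each $X_t$ is $\cP$-analysable by induction. The set $\cS=\bigcup_e\partial D_e$ is
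$\cP$-analysable by Lemmas~\ref{L:dense} and \ref{L:thin}, and $X=\bigcup_{b\in\cS}X_b$ by
Lemma~\ref{L:boundary}. So it is enough to show that each $X_b$ is $\cP$-analysable. If $b$ is
a point $t$, then $X_b=X_t$.

Suppose that $b=B(c,v(\pi))$ with $\pi\neq0$. We claim that there are $t_0,\dots,t_n$ with
\[ X_b\subseteq X_{t_0}\cup\dots\cup X_{t_n}. \]
This is a first order statement. We may thus check it in a factor $L$, and even in an
elementary extension $L'$ of $L$. Choose $L'$ and $t_0,\dots,t_n\in b(L')$ so that the elements
$\res((t_j-c)/\pi)$ are algebraically independent over the residue field of $L$. Let
$e=g(x)\in X_b(L')$, and put $K_0=L(x)^{alg}$. The residue field of $K_0$ has transcendence
degree at most $n$ over that of $L$, so it omits some $\res((t_j-c)/\pi)$. Then $t_j$ lies in a
ball $b'$ with centre in $K_0$ if and only if $b\subseteq b'$. Now $D_e$ is a Boolean
combination of such balls and is generic in $b$. Hence $t_j\in D_e$, that is, $e\in X_{t_j}$.
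This proves the claim, and so $X_b$ is $\cP$-analysable.

Suppose finally that $b$ is open of radius $\rho\geq-\infty$, and fix $c\in b$. If $e\in X_b$,
then $e\in X_{B(c,r)}$ for all $r>\rho$ close enough to $\rho$. Thus
$X_b\subseteq\bigcup_{r>\rho}X_{B(c,r)}$, which suffices when $\Gamma\in\cP$. When $\cP=\{k\}$,
choose definably $r(e)>\rho$ such that $e\in X_{B(c,r)}$ for all $r\in(\rho,r(e)]$. By (d), the
function $r(e)$ has a least value $r_0$, and $X_b\subseteq X_{B(c,r_0)}$.
\end{proof}

\begin{corollary}\label{C:psf}
Suppose that, in the factors, $X$ is finite or in definable bijection with $k$. Then $X$ is
$k$-analysable in $M$.
\end{corollary}

\begin{proof}
In $\ACVF$, definable functions $k\to\Gamma$ have finite image. So in either case a definable
function $X\to\Gamma$ has pseudofinite image, and (d) holds.
\end{proof}

\subsection{Lang--Weil estimates}

\begin{theorem}\label{T:LW}
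Every $\emptyset$-definable family $(X_y)$, in any imaginary sort, satisfies Lang--Weil
estimates.
\end{theorem}

\begin{proof}
There is a single $k$-scheme which analyses every finite $X_y$ in every $K_q$ with $q$ large.
Otherwise, enumerate the $k$-schemes. For each $n$ choose $q\ge n$ and a finite $X_y$ in $K_q$
which is not analysed by the concatenation of the first $n$ schemes. The ultraproduct
contradicts Corollary~\ref{C:psf}.

The parameters for which this scheme fails form a definable set, on which $X_y$ is infinite. So
it suffices to treat families all of whose members are analysed by a given scheme
$(f_1,\dots,f_r)$. We use induction on $r$. The case $r=0$ is clear.

Consider the definable set of pairs $(y,z)$ such that all the fibres
\[ X_{y,z,c}=\{x\in X_y:f_1(x;z)=c\},\qquad c\in k^m, \]
are analysed by $(f_2,\dots,f_r)$. By induction these fibres satisfy Lang--Weil estimates, with
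formulas $\theta_\nu(y,z,c)$, where $\nu$ is $\infty$ or a pair $(d,\mu)$. Let
$Z^\nu_{y,z}\subseteq k^m$ be the set defined by $\theta_\nu(y,z,\cdot)$. By
Remark~\ref{R:basic}(3) and Fact~\ref{F:RT}, each family $(Z^\nu_{y,z})$ satisfies Lang--Weil
estimates.

The set $X_y$ is finite if and only if $Z^\infty_{y,z}$ is empty and all $Z^{d,\mu}_{y,z}$ are
finite. In that case
\[ |X_y|=\sum_{(d,\mu)}\bigl(\mu q^d+O(q^{d-1/2})\bigr)\,|Z^{d,\mu}_{y,z}|. \]
Inserting the estimates for the sets $Z^{d,\mu}_{y,z}$, we obtain finitely many possible
estimates for $|X_y|$, selected by formulas in $(y,z)$. For large $q$, no integer satisfies two
of these estimates with different pairs. So we may quantify out $z$.
\end{proof}

\begin{corollary}\label{C:infty}
$\VFA$ eliminates $\exists^\infty$ in all imaginary sorts.
\end{corollary}

\begin{proof}
In a model of $\VFA$, a non-empty $X_y$ is finite if and only if some $\theta_{0,\mu}(y)$
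holds, and then $|X_y|=\mu$.
\end{proof}

\begin{remark}\label{R:ppower}
Suppose that $\theta_{d,\mu}(y)$ holds and that $|X_y|$ is a power of $p$. Then
$|X_y|/q^d=p^j$ with $j\in\Z$, and $p^j=\mu+O(q^{-1/2})$. Integral powers of primes have no
accumulation point in $(0,\infty)$. So for large $q$ we have $\mu=p^j$ and $|X_y|=\mu q^d$
exactly. In particular $j$ is bounded, and $j=0$ when $p$ is large.
\end{remark}

In the field sort, counting reduces to the residue field without any error term.

\begin{theorem}\label{T:exact}
Let $(X_y)$ be a $\emptyset$-definable family of subsets of $K^n$. There are a
$\emptyset$-definable family of maps $f(\cdot\,;z):K^n\to k^m$ and a finite set
$J\subseteq\N\times\Z$ with the following property. If $q$ is large and $X_y$ is finite in
$K_q$, then for some $z$ every non-empty fibre of $f(\cdot\,;z)$ on $X_y$ has exactly $q^dp^j$
elements, for some $(d,j)\in J$. Consequently
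\[ |X_y|=\sum_{(d,j)\in J}q^dp^j\,|Z_{d,j}|, \]
where the sets $Z_{d,j}\subseteq k^m$ are defined by instances of a fixed formula in the
language of difference rings.
\end{theorem}

\begin{proof}
We first show that a pseudofinite $X\subseteq K^n$ in $M$ admits a definable map to a power of
$k$ whose non-empty fibres have $p$-power size in the factors. Some linear form is injective on
$X$, so we may assume $n=1$. Let $\gamma_1<\dots<\gamma_s$ be the distances between points of
$X$, put $\gamma_0=-\infty$, and choose $\pi_l$ of value $\gamma_l$ for $l\geq1$. Write
$x\sim_lx'$ if $v(x-x')>\gamma_l$.

By downward induction on $l$ we construct definable maps $f_l$ from $X$ to powers of $k$ with
this property in the factors: the size of
\[ \{x'\in X:x'\sim_lx,\ f_l(x')=f_l(x)\} \]
is a power of $p$ which depends only on $f_l(x)$. Take $f_s$ constant. Given $f_l$, put
\[
S(x)=\{\res((x'-x)/\pi_l):x'\in X,\ x'\sim_{l-1}x,\ f_l(x')=f_l(x)\}
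\]
and $f_{l-1}(x)=(f_l(x),\code{S(x)})$. If $x'$ contributes the element $h$ to $S(x)$, then
$S(x')=S(x)-h$. So $f_{l-1}(x')=f_{l-1}(x)$ if and only if $h$ lies in the stabiliser $H(x)$ of
$S(x)$ in $(k,+)$. As $0\in S(x)$, we have $H(x)\subseteq S(x)$. Hence the size at level $l-1$
is $|H(x)|$ times the size at level $l$. In the factors, $H(x)$ is a finite $p$-group determined
by $\code{S(x)}$. This completes the induction, and $f_0$ is the required map.

The ultraproduct argument which opens the proof of Theorem~\ref{T:LW} now shows that finitely
many families of maps suffice for all large $q$. Adding parameters, we combine them into one.
Apply Theorem~\ref{T:LW} and Remark~\ref{R:ppower} to its fibres, and Remark~\ref{R:basic}(3) to
the sets over which the fibres have a given size.
\end{proof}

\section{Applications}\label{S:appl}

\subsection{Interpretable fields}

\begin{fact}\label{F:fields}\mbox{}
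\begin{enumerate}
\item \cite[Theorem 6.23]{HrRi} An infinite field interpretable in $\ACVF$ is definably
isomorphic to $K$ or to $k$.
\item \cite{KP} If $G$ is a group definable in a model of $\ACFA$, some definable subgroup of
finite index admits a definable homomorphism with finite kernel to an algebraic group.
\item \cite{BS} If $F$ is an infinite field and $T\le F^\times$ has finite index, then $F=T-T$.
\end{enumerate}
\end{fact}

In each $K_q$, the first of these gives an isomorphism, but by a formula depending on $q$. We
have to find one which does not. For the valued field we use derivatives of multiplication maps,
an idea which also appears in \cite{HHP}. Let $\phi$ be the map $x\mapsto x^p$ in characteristic
$p$, and the identity in characteristic $0$.

\begin{theorem}\label{T:fields}
An infinite field $F$ interpretable in a model of $\VFA$ is definably isomorphic to $K$, to $k$,
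or to $\Fix(\sigma^d\phi^j)\subseteq k$ for some $d\ge1$ and $j\in\Z$.
\end{theorem}

\begin{proof}
Work in $M$. In the factors, $F$ is definably isomorphic to $K$, definably isomorphic to $k$, or
finite.

\smallskip
\emph{Case 1: $F\cong K$ in the factors.}
Let $n$ be least such that some definable $g:K^n\to F$ has an image which is not pseudofinite.
Put $F_t=g(\{t\}\times K^{n-1})$ and $R=\{(t,u):u\in F_t\}$. In the factors, every $F_t$ is finite
and their union is infinite.

Fix a factor and identify $F$ with $K$ in it. The Zariski closure $C$ of $R\subseteq K^2$ has
dimension $1$ and contains no vertical line. It has a component $C_0$ on which both coordinates
$t$ and $u$ are non-constant, and $R\cap C_0$ is infinite. In $K(C_0)$ write $t=\tau^{p^a}$ and
$u=w^{p^b}$, where $\tau$ and $w$ are not $p$th powers. All but finitely many points
$P=(t_0,u_0)$ of $R\cap C_0$ have the following properties.
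\begin{itemize}
\item The map $t:C\to\mathbb A^1$ is finite over a Zariski neighbourhood of $t_0$.
\item Each point of $C$ above $t_0$ has a valuative neighbourhood in $C(K)$ which is contained in
$R$ or disjoint from it. (Conditions $v(h_1)\le v(h_2)$, with $h_1,h_2$ polynomials, are locally
constant on a curve away from a finite set.)
\item $P$ is a smooth point of $C$, and $\tau$ and $w$ are \'etale at $P$.
\end{itemize}
Fix such a $P$. By the first two properties and continuity of roots, if $t'$ is close to $t_0$
then each element of $F_{t'}$ is close to an element of $F_{t_0}$. By the third, $t$ and $u$ are
local homeomorphisms from $R$ to $K$ at $P$, and
\begin{equation}\label{E:slope}
\frac{(u-u_0)^{p^{a-b}}}{t-t_0}=\Bigl(\frac{w-w(P)}{\tau-\tau(P)}\Bigr)^{p^a}
\end{equation}
has a non-zero limit at $P$.

For $\alpha\in F$, consider the pairs $(t',t'')$ with $t'\ne t_0$ for which there are
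$u'\in F_{t'}$ and $u''\in F_{t''}$ satisfying $u''-u_0=\alpha(u'-u_0)$ in $F$. Let
$\Lambda(\alpha)\subseteq K$ be the set of limit values of $(t''-t_0)/(t'-t_0)$ as such pairs tend
to $(t_0,t_0)$. This is defined from $R$, $t_0$, $u_0$ and the operations of $F$ by a formula
independent of the factor.

Taking both points near $P$, we see from \eqref{E:slope} that
$\alpha^{p^{a-b}}\in\Lambda(\alpha)$. Suppose that $\alpha$ is not one of the finitely many
quotients $(u_2-u_0)/(u_1-u_0)$ with $u_1,u_2\in F_{t_0}$ and $u_1\ne u_0$. Then $u_1=u_2=u_0$ is
the only solution of $u_2-u_0=\alpha(u_1-u_0)$ in $F_{t_0}$. So both points must be near $P$, and
$\Lambda(\alpha)=\{\alpha^{p^{a-b}}\}$.

Let $\lambda(\alpha)$ be the element of $\Lambda(\alpha)$ when this set is a singleton. In the
factors, $\lambda$ is the restriction of a field isomorphism $F\to K$ to a cofinite set. Hence
$\alpha+\beta\mapsto\lambda(\alpha)+\lambda(\beta)$ defines an isomorphism $F\to K$ in $M$.

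\smallskip
\emph{Case 2: in the factors, $F\cong k$ or $F$ is finite.}
By Corollary~\ref{C:psf}, $F$ is $k$-analysable. Call a set \emph{small} if it is pseudofinite in
the first alternative, and finite in the second. Among the definable subsets of $F$ which are not
small, choose $D$ with a shortest scheme. The first function $f_0$ of this scheme has small fibres
on $D$.

We next find a definable $f:F\to k^m$ with small fibres. If $F\cong k$ in the factors, then $D$ is
cofinite there, and we extend $f_0$ by a constant. Suppose that $F$ is pseudofinite. By
Theorem~\ref{T:LW}, $|D|\ge q^{1/2}$ and $|F|\le q^{O(1)}$ in the factors. If $A\subseteq F$ and
$a\notin(A-A)/(A-A)$, then $|A+aA|=|A|^2$. Starting from $A=D$, we therefore reach
$F=(A-A)/(A-A)$ after boundedly many steps. So there is a definable surjection $h$ from a subset of
some $D^N$ onto $F$. Put $f(e)=\code{f_0^N(h^{-1}(e))}$, where $f_0^N$ acts coordinatewise. Each
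fibre of $f$ lies in the image under $h$ of a fibre of $f_0^N$, so it is finite. By saturation,
the fibres have size at most some $r\in\N$.

For $x\ne x'$ in $F$, the map $(a,b)\mapsto(ax+b,ax'+b)$ is a permutation of $F^2$. Consider the
tuples $(a_i,b_i)_{i=1,2,3}\in F^6$ for which $x\mapsto(f(a_ix+b_i))_{i=1,2,3}$ is not injective.
In a factor where $F$ is finite, their proportion is at most $|F|^2(r/|F|)^3<1$. In a factor where
$F\cong k$, they form a set of Morley rank at most $2+3<6$. So $F$ injects definably into $k^{3m}$.
By Fact~\ref{F:DH} we may assume that $F$ is definable in $(k,\sigma)$.

Apply Fact~\ref{F:fields}(2) to $F\rtimes F^\times$. We obtain a subgroup $G_1$ of finite index and
a homomorphism $\psi$ from $G_1$ to an algebraic group. Put $T=G_1\cap F^\times$. As $F=T-T$, the
only $T$-invariant additive subgroups of $F$ are $0$ and $F$. Hence $F\le G_1$, and $\psi$ is
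injective on $F$. Let $U$ be the Zariski closure of $\psi(F)$, a commutative algebraic group of
positive dimension. For $a=t-t'$ with $t,t'\in T$, the difference of the conjugations by $\psi(t)$
and $\psi(t')$ is an algebraic endomorphism $[a]$ of $U$ with $[a]\psi(x)=\psi(ax)$. By density,
$a\mapsto[a]$ is a well defined ring homomorphism. Differentiating gives a definable action of the
ring $F$ on the Lie algebra of $U$. A common eigenvector yields a definable embedding of $F$ into
$k$.

In the factors, the image is either $k$ or a finite field. In the second case it has $q^dp^j$
elements for fixed $d\geq1$ and $j$, by Remark~\ref{R:ppower}, so it equals $\Fix(\sigma^d\phi^j)$.
\end{proof}

\subsection{Unions of stably embedded sets}
An $A$-definable set $X$ is \emph{stably embedded over $A$} if every definable subset of a power of
$X$ is definable over $A\cup X$. We then write $X^{eq}$ for $\dcl(A\cup X)$. By
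\cite[Appendix]{ChHr}, if two small tuples $a,a'$ have the same type over $\dcl(Aa)\cap X^{eq}$,
some automorphism of $\M$ fixing $A\cup X$ pointwise takes $a$ to $a'$.

\begin{lemma}\label{L:base}
In characteristic $0$, let a supersimple definable group $G$ act definably and faithfully on a set
$Z$. Then the pointwise stabiliser of some finite subset of $Z$ is trivial.
\end{lemma}

\begin{proof}
By supersimplicity, there is no infinite descending chain of definable subgroups each of infinite
index in the preceding one. So some finite intersection $H$ of point stabilisers meets every point
stabiliser $G_z$ in a subgroup of finite index in $H$. By compactness these indices are bounded by
some $N$. As $\bigcap_zG_z=1$, the exponent of $H$ divides $N!$. It suffices to show that $H$ is
finite.

We may assume that the data are defined in $M$. The factors are NIP, so the Baldwin--Saxl lemma
shows that $\bigcap_z(H\cap G_z)$ has finite index in $H$ there. Thus $H$ is pseudofinite. Let
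$(d,\mu)$ be its pair from Theorem~\ref{T:LW}, and suppose that $d\ge1$. Let $\chi$ be the sentence
saying that, for some parameters satisfying $\theta_{d,\mu}$, the formulas for $H$ define a group of
exponent dividing $N!$.

By Fact~\ref{F:DH} and compactness, $\chi$ follows from $\VFA$, characteristic $0$, and the conjugacy
class of $\sigma$ on some finite Galois extension of $\Q$. By Chebotarev's theorem, $K_p\models\chi$
for a set of primes of positive density. For each large prime $p$ in this set there is an integer
$n=\mu p^d+O(p^{d-1/2})$ with no prime factor above $N$. Then $p=(n/\mu)^{1/d}+O(p^{1/2})$. For
$p\le x$ there are only $O((\log x)^N)$ possible values of $n$. So the set contains
$O(x^{1/2}(\log x)^N)$ primes up to $x$, a contradiction.
\end{proof}

\begin{theorem}\label{T:union}\mbox{}
\begin{enumerate}
\item In characteristic $0$, if $X$ and $Y$ are stably embedded over $A$ and $X$ is simple, then
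$X\cup Y$ is stably embedded over $A$.
\item In every completion of characteristic $p>0$, there are an element $\delta$ and simple sets $X$
and $Y$, both stably embedded over $\delta$, whose union is not stably embedded over $\delta$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Replacing $X$ and $Y$ by powers, it suffices to show that the canonical parameter $s$ of a
definable $S\subseteq X\times Y$ lies in $\dcl(A\cup X\cup Y)$. Put $C=\dcl(As)\cap X^{eq}$ and
$D=\dcl(As)\cap Y^{eq}$. Let $P$ be the set of realisations of $\tp(s/CD)$. By stable embeddedness of
$Y$, applied to the tuple $sC$, the set $P$ is the orbit of $s$ under $\Aut(\M/C\cup Y)$.

The equivalence relation $E$ on $X$ given by $S_x=S_{x'}$ is defined over $C$. The collection
$\{S_x:x\in X\}$ of subsets of $Y$ is defined over $D$. So if $s'\in P$ codes $S'$, there is a unique
permutation $g_{s'}$ of $X/E$ with $S'_{g_{s'}(x)}=S_x$ for all $x$. If $s'=\tau(s)$ with
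$\tau\in\Aut(\M/C\cup Y)$, then $g_{s'}$ is the permutation induced by $\tau$. Hence
$G=\{g_{s'}:s'\in P\}$ is a group.

These permutations are uniformly definable and $X$ is stably embedded. So $G$ is a type-definable
group in the structure induced on $X$, which is supersimple by Theorem~\ref{T:main}. In a supersimple
theory a type-definable group is an intersection of definable groups \cite[Theorem 5.5.4]{Wag}. By
compactness, $G$ is then contained in a definable group of permutations of $X/E$. By
Lemma~\ref{L:base}, there is a finite $X_0\subseteq X$ whose image in $X/E$ has trivial pointwise
stabiliser in $G$.

Now suppose that $s'$ has the same type as $s$ over $C$, $D$, $X_0$ and the canonical parameters of
the sets $S_x$ for $x\in X_0$. Then $g_{s'}$ fixes the image of $X_0$, so $g_{s'}=1$ and $s'=s$. All
these parameters lie in $X^{eq}\cup Y^{eq}$, as required.

(2) We may take the factors of $M$ to be the algebraic closure of $\F_p^{alg}((\delta))$. In a factor,
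let $\mathcal G$ be the automorphism group over $\F_p^{alg}((\delta))$. It preserves $v$ and $\sigma$.
Put $f(a)=\delta/\bigl(\sigma^2(\delta)(1-a\delta^p)\bigr)$, and
\begin{align*}
X&=\{(a,y):\sigma(a)=a,\ y^p-y=f(a)\},\\
Y&=\{(a,y):\sigma(a)=a,\ y^p-y=f(a)+a/\delta\}.
\end{align*}
These sets are pseudofinite, hence simple.

In a factor, $f(a)=\sum_{j\ge0}a^j\delta^{pj+1-q^2}$. By Vandermonde, a non-trivial $\F_p$-linear
combination of the $f(a)$, $a\in\F_q$, has a non-zero term with $j<q$. For $q>2$ its order in $\delta$
is therefore less than $-1$ and prime to $p$. The same is true for the elements $f(a)+a/\delta$. By
Artin--Schreier theory, $\mathcal G$ acts on $X$ through the full group $V=\F_p^{\F_q}$ of fibrewise
translations, and likewise on $Y$.

We show that $X$ is stably embedded; the proof for $Y$ is the same. Let $S\subseteq X^n$ be defined by
an instance of a formula $\psi$. The subsets of $X^n$ defined by instances of $\psi$ form a
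pseudofinite interpretable set. By Theorem~\ref{T:LW} it has $q^{O(1)}$ elements in the factors, and
it is permuted by $V$. So the stabiliser $V_0$ of $S$ has codimension $O(\log q)$ in $V$. Consider the
part of $S$ above each $n$-tuple from $\F_q$. This shows that $V_0$ is cut out by linear forms
involving at most $n$ coordinates each, and $O(\log q)$ of them suffice.

Let $I$ be the definable set of $a\in\Fix(\sigma)$ such that translating only the fibre above $a$ by
$1$ does not preserve $S$. We have shown that $|I|=O(\log q)$ in the factors. By Theorem~\ref{T:LW},
$I$ is finite in $M$. Name the points of $X$ above $I$. Partition $X^n$ according to which coordinates
$(a_i,y_i)$ equal which named points, which of the equalities $a_i=a_j$ hold, and the values
$y_i-y_j\in\F_p$ when they do. On each piece, $S$ is the preimage of a definable subset of
$\Fix(\sigma)^n$. The map $\res$ identifies $\Fix(\sigma)$ with the fixed field of $k$, so it is
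stably embedded by Facts~\ref{F:DH} and \ref{F:ACFA}. Hence $S$ is definable over $\delta$ and $X$.

Finally, choose $\vartheta$ with $\sigma(\vartheta)-\vartheta=1/\delta$. The map
$\Tr(w)=w+w^p+\dots+w^{q/p}$ is uniformly definable, since $\Tr(u^p-u)=\sigma(u)-u$. So
\[ h_\vartheta(a,y)=(a,y+\Tr(a\vartheta)) \]
is a definable bijection $X\to Y$. In a factor, the conjugates of $\vartheta$ under $\mathcal G$ are
all the $\vartheta+\lambda$ with $\lambda\in\F_q$. The maps $h_{\vartheta+\lambda}$ are distinct,
because the trace form is non-degenerate. Thus $h_\vartheta$ has $q$ conjugates. A set defined over
$\delta$ and $m$ points of $X\cup Y$ has at most $p^m$ conjugates. So $X\cup Y$ is not stably embedded
over $\delta$.
\end{proof}

In $\ACVF$, a set analysable in $k$ injects definably into a power of $k$ \cite{HHM}. This is not so in
$\VFA$, in any characteristic. Thus analysability cannot be replaced by internality in
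Theorem~\ref{T:main}.

\begin{example}
With factors and $\mathcal G$ as in the last proof, but $p$ allowed to vary, put
$g(a)=1/\bigl(\sigma(\delta)(1-a\delta)\bigr)$. Consider the pseudofinite set
\[ Z=\{(a,y):\sigma(a)=a,\ \sigma(y)-y=g(a)\}. \]
By Vandermonde, the $\F_q$-span of the $g(a)$ meets $\delta^{-j}+\cO$ for each $1\le j\le q$. Using the
$j$ prime to $p$, we get at least $q^{q/2}$ Artin--Schreier classes. They are all split by the field
generated by $Z$, as $\Tr(\lambda y)$ is a root of $x^p-x=\lambda g(a)$. So $\mathcal G$ induces at
least $q^{q/2}$ permutations of $Z$.

Suppose that $h_c:Z\to k^m$ were a definable injection, with parameter $c$. Since $\mathcal G$ acts
trivially on $k$, each $\tau\in\mathcal G$ would act on $Z$ as $h_{\tau(c)}^{-1}\circ h_c$. By
Theorem~\ref{T:LW} there are only $q^{O(1)}$ permutations of this form, a contradiction.
\end{example}

\section{Open problems}\label{S:open}

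Theorem~\ref{T:union} leaves one case of the question of Chernikov and Hils open.

\begin{question}
In characteristic $0$, is the union of two stably embedded sets stably embedded when neither is
simple?
\end{question}

The proof of Theorem~\ref{T:exact} uses the ultrametric on $K$, and does not apply to quotients.

\begin{question}
Does Theorem~\ref{T:exact} hold in all imaginary sorts?
\end{question}

Theorem~\ref{T:fields} suggests a list of simple groups.

\begin{question}
Is every infinite non-abelian definably simple group interpretable in $\VFA$ a possibly twisted group
of Lie type over one of the fields in Theorem~\ref{T:fields}?
\end{question}

\end{document}
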